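\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{On ample normal bundles and algebraic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact complex manifold containing a hypersurface with ample normal bundle is Moishezon. We show that in codimension at least two, an ample normal bundle imposes no condition on the algebraic dimension, however large the submanifold is. Every submanifold of $\PP^m$ of codimension at least two, $m\geq3$, has a Zariski open neighbourhood that embeds in a compact complex $m$-fold of any prescribed algebraic dimension. The earlier compact examples had codimension greater than the dimension of the submanifold.

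We also realize every vector bundle of rank at least two on a projective manifold $Y$ of positive dimension as the normal bundle of $Y$ in a compact manifold of algebraic dimension $\dim Y$. So there is no ample bundle of rank at least two for which the K\"ahler hypothesis in Peternell's conjecture can be dropped.

Finally, in every rationally connected manifold of dimension at least three we find an elliptic curve whose complement is dense and open in a simply connected compact manifold without nonconstant meromorphic functions.
\end{abstract}

\maketitle

\section{Introduction}

Positivity of a normal bundle is one of the oldest sources of meromorphic functions. For a compact complex manifold $X$, let $\CC(X)$ be its field of meromorphic functions. The \emph{algebraic dimension} $a(X)$ is the transcendence degree of $\CC(X)$ over $\CC$. If $X$ contains a smooth hypersurface with ample normal bundle, then $a(X)=\dim X$, with no further hypothesis on $X$.

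Now let $Y\subset X$ be a submanifold with ample normal bundle, and write $n=\dim Y\geq1$ and $m=\dim X$. Hartshorne showed that the field of formal meromorphic functions along $Y$ has transcendence degree at most $m$ \cite[\S6]{Har}. Lower bounds are more delicate. Following his work with Oguiso \cite{OP}, Peternell conjectured that
\begin{equation}\label{eq:peternell}
a(X)\geq n+1
\end{equation}
when $X$ is K\"ahler \cite{Pet}.

Without the K\"ahler hypothesis, \eqref{eq:peternell} is known to fail when $Y$ is small. Twistor spaces are threefolds containing rational curves with ample normal bundle \cite{AHS}, and they can have algebraic dimension zero \cite{DF}; see also Kato's threefolds \cite{Kato}. The Schottky quotients introduced by Nori, and studied by L\'arusson and by Seade and Verjovsky, give examples with $Y=\PP^n$ and $m=2n+1$ \cite{Nori,Lar,SV}. More recently, Falla Luza, Loray and Pereira constructed non-compact germs along $Y$ without nonconstant meromorphic functions whenever $m\geq2n$. They also proved that their method gives no such germ when $m<2n$ \cite{FLP}.

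The range $m<2n$ is the one in which theorems of Barth--Lefschetz type hold and submanifolds tend to behave like hypersurfaces. To our knowledge, no example violating \eqref{eq:peternell} was known there, and no compact one was known for $m=2n$. This leaves the following problem.

\begin{question}\label{q:main}
Let $X$ be a compact complex manifold containing a submanifold $Y$ with ample normal bundle. If the codimension of $Y$ is small compared with its dimension, does \eqref{eq:peternell} hold? Does $X$ at least carry a nonconstant meromorphic function?
\end{question}

In this paper we answer both parts negatively, in every codimension at least two. Recall that every submanifold of $\PP^m$ has ample normal bundle.

\begin{theorem}\label{thm:1}
Let $m\geq3$, let $Y\subset\PP^m$ be a submanifold of codimension at least two, and let $0\leq\ell\leq m$. Then there are a curve $\Sigma\subset\PP^m\setminus Y$, possibly reducible or empty, and a compact complex manifold $X$ with $a(X)=\ell$ that contains $\PP^m\setminus\Sigma$ as a dense open subset.
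\end{theorem}

For instance, a linear subspace $\PP^{m-2}$, with a neighbourhood of it in $\PP^m$, sits in a compact $m$-fold whose meromorphic functions are all constant. The theorem determines which triples $(m,n,a(X))$ occur. If $n=m-1$ then $a(X)=m$, and if $1\leq n\leq m-2$ then every value from $0$ to $m$ is taken.

One might still hope for \eqref{eq:peternell} when the normal bundle is very positive, or when $Y$ is of a special kind. Our next result rules this out.

\begin{theorem}\label{thm:2}
Let $Y$ be a projective manifold of dimension $n\geq1$ and let $N$ be a vector bundle of rank $r\geq2$ on $Y$. For every $\ell$ with $n\leq\ell\leq n+r$, there is a compact complex manifold $X$ with $a(X)=\ell$ that contains $Y$ with normal bundle $N$.
\end{theorem}

These two theorems use explicit elliptic fibrations. When $\ell=0$, a single elliptic curve suffices, and this lets us replace $\PP^m$ by any rationally connected manifold.

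\begin{theorem}\label{thm:3}
Let $X_0$ be a rationally connected projective manifold of dimension $m\geq3$, and let $Y\subset X_0$ be a Zariski closed subset of codimension at least two. Then there is a smooth elliptic curve $E\subset X_0\setminus Y$ such that $X_0\setminus E$ is a dense open subset of a simply connected compact complex manifold $X$ with $a(X)=0$.
\end{theorem}

Our results concern meromorphic functions on all of $X$. In each example the germ of $X$ along $Y$ is algebraic. We therefore do not settle the problem for germs with $m<2n$, which was left open in \cite{FLP}. Our non-Moishezon examples are not K\"ahler, so they do not contradict Peternell's conjecture.

The proofs rest on a surgery that replaces an elliptic curve by a Hopf hypersurface. It is related to Kodaira's logarithmic transformation, and surgeries of this type on threefolds appear in the work of Tsuji \cite{Tsu}. Since only a curve is removed, the surgery can be kept away from any subset of codimension two. In Section~\ref{s2} we compute its effect on meromorphic functions. In Section~\ref{s3} we carry it out when the neighbourhood of the curve is only formally linear. Theorem~\ref{thm:3} is proved in Section~\ref{s4}, and Theorems~\ref{thm:1} and~\ref{thm:2} in Section~\ref{s5}.

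All manifolds are connected. We use Levi's extension theorem several times: on a complex manifold, meromorphic functions extend across analytic subsets of codimension at least two \cite[Chapter 9, \S5]{GR}.

\section{Elliptic curves and Hopf manifolds}\label{s2}

In this section we describe the surgery and determine which meromorphic functions survive it. Throughout, $m=k+1$ with $k\geq2$.

Fix complex numbers $q,\lambda_1,\dots,\lambda_k$ with $0<|q|<1$ and $|\lambda_j|>1$. Consider the linear automorphism of $\CC\times\CC^k$ given by
\[
g(w,x)=(qw,\lambda x),\qquad \lambda x=(\lambda_1x_1,\dots,\lambda_kx_k).
\]
It defines two complex manifolds
\[
V=(\CC^*\times\CC^k)/\langle g\rangle,\qquad
V'=\bigl(\CC\times(\CC^k\setminus0)\bigr)/\langle g\rangle.
\]
The first is a vector bundle $L_1\oplus\dots\oplus L_k$ over the elliptic curve $E=\CC^*/q^{\ZZ}$, where $L_j$ is the line bundle with constant multiplier $\lambda_j$. The second is a line bundle over the Hopf manifold $D=(\CC^k\setminus0)/\langle\lambda\rangle$. We identify $E$ and $D$ with the zero sections, so that
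\begin{equation}\label{eq:same}
V\setminus E=V'\setminus D.
\end{equation}

Sending a multiplier to its line bundle gives an isomorphism $\CC^*/q^{\ZZ}\cong\Pic^0(E)$. Hence every direct sum of $k$ line bundles of degree zero on an elliptic curve has the form $V$. We call $L_1,\dots,L_k$ \emph{independent} if they are linearly independent over $\ZZ$ in $\Pic^0(E)$. This is equivalent to the multiplicative independence of $q,\lambda_1,\dots,\lambda_k$.

Define $\theta_j>0$ by $|\lambda_j|=|q|^{-\theta_j}$. The continuous function
\[
\rho(w,x)=|w|\cdot\max_j|x_j|^{1/\theta_j}
\]
is invariant under $g$. It descends to $V$ and to $V'$, with zero sets $E$ and $D$. It is proper on both. Indeed, each point of $V$ has a representative with $|q|\leq|w|\leq1$, and each point of $V'$ has one with $|q|\leq\max_j|x_j|^{1/\theta_j}\leq1$. We write $V_\epsilon$ and $V'_\epsilon$ for the subsets where $\rho<\epsilon$.

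\begin{definition}[Surgery]\label{def:surgery}
Let $M$ be a compact complex manifold of dimension $m$, and let $\Phi\colon V_\epsilon\to M$ be a diffeomorphism onto an open subset. The \emph{surgery of $M$ along $\Phi$} is the smooth manifold
\[
X=\bigl(M\setminus\Phi(E)\bigr)\cup V'_\epsilon,
\]
glued by $\Phi$ and \eqref{eq:same}.
\end{definition}

The space $X$ is Hausdorff, because $\rho$ separates $D$ from $M\setminus\Phi(V_\epsilon)$. It is compact, being the union of $M\setminus\Phi(V_{\epsilon/2})$ and $\{\rho\leq\epsilon/2\}\subset V'$. It is connected, since $M\setminus\Phi(E)$ is connected and dense. Moreover, $\Phi(E)$ has real codimension at least $4$ and $D$ has real codimension $2$, so we have a surjection
\begin{equation}\label{eq:pi1}
\pi_1(M)\cong\pi_1\bigl(M\setminus\Phi(E)\bigr)\twoheadrightarrow\pi_1(X).
\end{equation}
If $\Phi$ is holomorphic, then $X$ is a complex manifold.

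We shall control meromorphic functions with the following elementary lemma.

\begin{lemma}\label{lem:torus}
Let $h\in(\CC^*)^m$ act diagonally on $\CC^m$, and let $T$ be the Zariski closure of the subgroup generated by $h$. If a germ of meromorphic function $f$ at $0$ is invariant under $h$, then it is invariant under $T$. If the entries of $h$ are multiplicatively independent, then $f$ is constant.
\end{lemma}

\begin{proof}
Write $f=a/b$ with $a$ and $b$ holomorphic. Each Taylor coefficient in $z$ of
\[
a(tz)b(z)-a(z)b(tz)
\]
is a polynomial in $t\in(\CC^*)^m$. It vanishes at all powers of $h$, hence on $T$. If the entries of $h$ are multiplicatively independent, then no nontrivial character is trivial on $T$, so $T=(\CC^*)^m$. Differentiating gives $z_i\,\partial f/\partial z_i=0$ for all $i$.
\end{proof}

The first case of interest is $\lambda_1=\dots=\lambda_k=q^{-1}$. The invariant functions $y_j=wx_j$ then identify $V_\epsilon$ with $E\times\Delta$, where $\Delta=\{\max_j|y_j|<\epsilon\}$. So we may perform a holomorphic surgery on any open subset that is the product of an elliptic curve and a polydisc.

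\begin{proposition}[Surgery on products]\label{prop:product}
Let $M$ be a compact complex manifold of dimension $m\geq3$. Suppose that $M$ contains disjoint open subsets $E_i\times\Delta_i$, $1\leq i\leq s$, where $E_i$ is an elliptic curve and $\Delta_i$ is a polydisc. Let $X$ be the result of the surgeries on all of them. Then
\[
\CC(X)=\{f\in\CC(M)\mid\partial_{E_i}f=0\text{ on }E_i\times\Delta_i\text{ for all }i\},
\]
where $\partial_{E_i}$ is a nonzero holomorphic vector field on $E_i$.
\end{proposition}

\begin{proof}
Let $f\in\CC(X)$. By Levi's theorem, its restriction to $M\setminus\bigcup_i(E_i\times0)$ extends to $M$. Fix $i$ and use the notation above. Then $f$ is meromorphic on both $V_\epsilon$ and $V'_\epsilon$. Since
\[
(\CC^*\times\CC^k)\cup\bigl(\CC\times(\CC^k\setminus0)\bigr)=\CC^m\setminus0,
\]
it lifts to a $g$-invariant meromorphic function on $\{\rho<\epsilon\}\setminus0\subset\CC^m$. This lift extends across $0$, again by Levi's theorem. By Lemma~\ref{lem:torus}, its germ at $0$ is invariant under $(w,x)\mapsto(tw,t^{-1}x)$ for all $t\in\CC^*$. Thus it is annihilated by $w\partial_w-\sum_jx_j\partial_{x_j}$ near $0$, and therefore on the connected set $\{\rho<\epsilon\}$. In the coordinates $(w,y)$ this vector field is $w\partial_w$, a nonzero multiple of $\partial_{E_i}$.

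Conversely, suppose that $f\in\CC(M)$ and $\partial_{E_i}f=0$. Then $f|_{E_i\times\Delta_i}$ is the pullback of a meromorphic function on $\Delta_i$. The map $y=wx$ is holomorphic on $V'_\epsilon$, so $f$ extends meromorphically across the $i$-th Hopf hypersurface.
\end{proof}

In the second case of interest the $L_j$ are independent. Here the normal bundle of $D$ is enough to exclude all nonconstant meromorphic functions.

\begin{lemma}\label{lem:nofunctions}
Suppose that $L_1,\dots,L_k$ are independent. Let $X$ be a complex manifold containing $D$ as a hypersurface with normal bundle $V'$. Then $\CC(X)=\CC$.
\end{lemma}

\begin{proof}
Let $f$ be a nonzero meromorphic function on $X$, and let $d\in\ZZ$ be its order along $D$. Its leading term is a nonzero meromorphic section of $N_{D/X}^{-d}$. We regard this as a meromorphic function on $V'$, homogeneous of degree $d$ on the fibres. It lifts to a $g$-invariant function $w^df_0(x)$, with $f_0$ meromorphic on $\CC^k\setminus0$. As $k\geq2$, the function $f_0$ extends to $\CC^k$. By Lemma~\ref{lem:torus}, $w^df_0(x)$ is a constant $c$.

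Hence every nonzero meromorphic function on $X$ has order $0$ along $D$ and is constant on $D$. Since $f-c$ vanishes on $D$, it is identically zero.
\end{proof}

\section{Surgery along an elliptic curve with general flat normal bundle}\label{s3}

A holomorphic map $\Phi$ in Definition~\ref{def:surgery} is a linearization of a neighbourhood of the curve. Finding one is a problem with small divisors, as Arnold showed \cite{Arn}. We shall avoid it by using a smooth $\Phi$ that is holomorphic to infinite order along $E$. The device of gluing smoothly and recovering a complex structure afterwards is familiar from the realization of singularities of foliations; see for example \cite{PMY}.

We need the Newlander--Nirenberg theorem \cite{NN}: a smooth almost complex structure with vanishing Nijenhuis tensor comes from a complex structure. We say that a smooth function or tensor \emph{vanishes to infinite order} along a submanifold if it vanishes there together with all of its derivatives.

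\begin{theorem}\label{thm:surgery}
Let $M$ be a compact complex manifold of dimension $m\geq3$. Let $E\subset M$ be a smooth elliptic curve whose normal bundle is a direct sum of independent line bundles of degree zero. Then there are a compact complex manifold $X$ and a Hopf hypersurface $D\subset X$ such that
\[
X\setminus D\cong M\setminus E\qquad\text{and}\qquad a(X)=0.
\]
If $M$ is simply connected, so is $X$.
\end{theorem}

\begin{proof}
Identify the normal bundle $N=L_1\oplus\dots\oplus L_k$ with $V$, as in Section~\ref{s2}.

\begin{step}
Linearize the formal neighbourhood of $E$.
\end{step}

Let $E^{(d)}$ be the $d$-th infinitesimal neighbourhood of $E$ in $V$. A nontrivial line bundle of degree zero on $E$ has no cohomology. Since $T_E$ is trivial, this gives $H^1(E,T_E\otimes N^\vee)=0$, and so $T_M|_E\cong T_E\oplus N$. The splitting defines a morphism $\varphi_1\colon E^{(1)}\to M$ that extends the inclusion of $E$ and has invertible differential along $E$.

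Let $d\geq2$, and suppose that $\varphi_{d-1}\colon E^{(d-1)}\to M$ has been constructed. Because $M$ is smooth, it extends locally to $E^{(d)}$. The local extensions form a torsor under $T_M|_E\otimes\Sym^dN^\vee$. This bundle is a direct sum of line bundles of the forms
\[
L^{-\alpha}\quad\text{and}\quad L_j\otimes L^{-\alpha},
\qquad\text{where }L^{\alpha}=\bigotimes_iL_i^{\alpha_i},\quad \alpha\in\ZZ_{\geq0}^k,\quad |\alpha|=d.
\]
They have degree zero and are nontrivial by independence. Hence $H^1(E,T_M|_E\otimes\Sym^dN^\vee)=0$, and $\varphi_{d-1}$ extends to $\varphi_d\colon E^{(d)}\to M$. Let $\varphi=(\varphi_d)_d$ be the resulting formal map.

\begin{step}
Realize $\varphi$ by a smooth map.
\end{step}

Cover $E$ by finitely many discs, each lying in a coordinate chart of $M$. Over each disc, $\varphi$ is a formal power series in $x$ whose coefficients are holomorphic functions of $w$. After shrinking the discs slightly, Borel's lemma gives smooth maps $\Phi_i$ to $M$ with these Taylor series along $E$.

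Embed $M$ smoothly in a Euclidean space. On overlaps, $\Phi_i-\Phi_j$ vanishes to infinite order along $E$. Average the $\Phi_i$ by a partition of unity and retract to $M$. We obtain a smooth map $\Phi$, defined near $E$ in $V$, whose Taylor series along $E$ is $\varphi$. It is the identity on $E$ and has invertible differential there. So for small $\epsilon$ it is a diffeomorphism from $V_\epsilon$ onto a neighbourhood of $E$ in $M$.

Let $J$ be the pullback by $\Phi$ of the complex structure of $M$, and let $J_0$ be the standard complex structure of $V$ and $V'$. The Taylor series of $\Phi$ is holomorphic, so the tensor
\[
S=J-J_0
\]
vanishes to infinite order along $E$.

\begin{step}
Extend $J$ across $D$.
\end{step}

Lift $S$ to the open set $\{w\neq0,\ \rho<\epsilon\}\subset\CC^m$, where it is a smooth function with values in the real endomorphisms of $\CC^m$. For every integer $\nu$ it satisfies
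\begin{equation}\label{eq:invariance}
S(p)=g^{\nu}\,S(g^{-\nu}p)\,g^{-\nu}.
\end{equation}
The set $K=\{|q|\leq|w|\leq1,\ \rho\leq\epsilon/2\}$ is compact. By Step 2, for all integers $s,e\geq0$ there is a constant $C_{s,e}$ such that
\begin{equation}\label{eq:flat}
\|\nabla^sS(w,x)\|\leq C_{s,e}\,|x|^e\qquad\text{on }K.
\end{equation}
Here $\nabla^s$ is the $s$-th total derivative in the real coordinates of $\CC^m$.

Put $R=\max(\|g\|,\|g^{-1}\|)$ and $\kappa=\min_j|\lambda_j|>1$. Take $p=(w,x)$ with $x$ in a fixed bounded set and $w\neq0$ small. Let $\nu\geq0$ be the integer with $|q|<|q^{-\nu}w|\leq1$. Then
\[
g^{-\nu}p=(q^{-\nu}w,\lambda^{-\nu}x)\in K,\qquad|\lambda^{-\nu}x|\leq\kappa^{-\nu}|x|.
\]
Differentiate \eqref{eq:invariance} $s$ times with $\nu$ fixed, and apply \eqref{eq:flat}. This gives
\[
\|\nabla^sS(p)\|\leq R^{(s+2)\nu}\,\|(\nabla^sS)(g^{-\nu}p)\|
\leq C_{s,e}\,|x|^e\bigl(R^{s+2}\kappa^{-e}\bigr)^{\nu}.
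\]
Choose $e$ with $\kappa^e>R^{s+2}$. As $w\to0$ we have $\nu\to\infty$, so $\nabla^sS(w,x)\to0$, locally uniformly in $x$. This holds for every $s$. Therefore the extension of $S$ by zero is a smooth tensor on $V'_\epsilon$ that vanishes to infinite order along $D$.

\begin{step}
Conclude.
\end{step}

By Step 3, $J=J_0+S$ is a smooth almost complex structure on $V'_\epsilon$. Its Nijenhuis tensor vanishes outside $D$, hence everywhere. So $J$ is a complex structure, and the surgery $X$ of $M$ along $\Phi$ is a compact complex manifold with $X\setminus D\cong M\setminus E$.

Since $J=J_0$ at the points of $D$, the Hopf manifold $D$ is a complex hypersurface of $X$ with its original complex structure. The $\bar\partial$-operator of the tangent bundle is $\bar\partial_{\bar u}v=[\bar u,v]^{1,0}$, which involves only $J$ and its first derivatives. Thus $J$ and $J_0$ induce the same holomorphic structure on the normal bundle of $D$, and $N_{D/X}\cong V'$. Lemma~\ref{lem:nofunctions} gives $a(X)=0$. The last assertion follows from \eqref{eq:pi1}.
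\end{proof}

\section{Rationally connected manifolds}\label{s4}

In this section we produce a curve to which Theorem~\ref{thm:surgery} applies. We start from an elliptic curve with very positive normal bundle and lower that bundle by blowing up. Ionescu and Naie used blowups in a similar way to produce quasi-lines \cite{IN}. Our centres must lie over finitely many points, so that they stay away from $Y$.

\begin{lemma}[Elementary modifications]\label{lem:elementary}
Let $M$ be a projective manifold of dimension $k+1\geq3$, let $C\subset M$ be a smooth curve with normal bundle $N$, and let $p\in C$.
\begin{enumerate}
\item In the blowup of $M$ at $p$, the strict transform of $C$ has normal bundle $N(-p)$.
\item Let $F\subset M$ be a smooth hypersurface meeting $C$ only at $p$, transversally, and let $H\subset N_p$ be a hyperplane. Then there is a smooth hypersurface $Z\subset F$ such that, in the blowup of $M$ along $Z$, the strict transform of $C$ has normal bundle $\ker(N\to N_p/H)$.
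\end{enumerate}
In both cases the exceptional divisor meets the strict transform of $C$ transversally at one point.
\end{lemma}

\begin{proof}
Choose local coordinates $(t,y_1,\dots,y_k)$ at $p$ with $C=\{y=0\}$. In (1), the strict transform lies in the chart $y_j=ty_j'$. Its normal bundle is generated by $\partial/\partial y_j'=t\,\partial/\partial y_j$.

In (2), identify $T_pF$ with $N_p$. By Bertini's theorem there is a smooth hypersurface $Z\subset F$ of large degree through $p$ with $T_pZ=H$. We may choose the coordinates so that $F=\{t=0\}$ and $Z=\{t=y_1=0\}$. The strict transform lies in the chart $y_1=ty_1'$. Its normal bundle is generated by $t\,\partial/\partial y_1$ and by $\partial/\partial y_j$ for $j\geq2$.

In both charts the exceptional divisor is $\{t=0\}$.
\end{proof}

Recall that a rationally connected projective manifold $X_0$ is simply connected and admits a morphism $f_0\colon\PP^1\to X_0$ with $f_0^*T_{X_0}$ ample \cite[Chapter 4]{Deb}.

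\begin{lemma}\label{lem:curve}
Let $X_0$ and $Y$ be as in Theorem~\ref{thm:3}, and put $k=m-1$. There is a smooth elliptic curve $E\subset X_0\setminus Y$ whose normal bundle has a filtration by subbundles
\[
0=N_0\subset N_1\subset\dots\subset N_k=N
\]
in which each $A_j=N_j/N_{j-1}$ is a line bundle of degree at least $k+1$.
\end{lemma}

\begin{proof}
Fix an elliptic curve $E$, and compose $f_0$ with a map $E\to\PP^1$ of degree $m+2$. The resulting map $f$ satisfies
\begin{equation}\label{eq:free}
H^1(E,f^*T_{X_0}\otimes B^{-1})=0\quad\text{for every line bundle $B$ of degree at most }m+1.
\end{equation}
It is enough to impose this in degree $m+1$, and $\Pic^{m+1}(E)$ is proper. So \eqref{eq:free} holds on a smooth irreducible open subset $\mathscr{H}\subset\Hom(E,X_0)$.

By \eqref{eq:free}, evaluation at two distinct points of $E$ is a submersion on $\mathscr H$, and so is evaluation of the $1$-jet at one point. For fixed $p\neq p'$, the conditions
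\[
f(p)=f(p'),\qquad df(p)=0,\qquad f(p)\in Y
\]
therefore have codimension $m$, $m$ and at least $2$ in $\mathscr{H}$. The points involved depend on $2$, $1$ and $1$ parameters. Since $m\geq3$, a general $f\in\mathscr{H}$ is an embedding whose image avoids $Y$. Let $N$ be its normal bundle.

Let $A$ be a line bundle of degree $m$. By \eqref{eq:free}, the bundle $f^*T_{X_0}\otimes A^{-1}$ is globally generated, and so is its quotient $N\otimes A^{-1}$. As $E$ is a curve, $k-1$ general sections of $N\otimes A^{-1}$ span a trivial subbundle. The quotient is a globally generated line bundle. We obtain a filtration with $A_j=A$ for $j<k$ and $\deg A_k\geq\deg A=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take $E$ as in Lemma~\ref{lem:curve}, and put $d_j=\deg A_j-k\geq1$. For points $p_1,\dots,p_k\in E$, define line bundles of degree zero by
\[
L_j=A_j(-p_1-\dots-p_k-d_jp_j).
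\]
Up to sign and translation, the map $(p_j)_j\mapsto(L_j)_j$ from $E^k$ to $\Pic^0(E)^k$ is given by the integer matrix $(1+d_j\delta_{ij})_{i,j}$. This matrix is positive definite, so the map is surjective. The dependent $k$-tuples form a countable union of proper closed subgroups of $\Pic^0(E)^k$. We may therefore choose distinct points $p_j$ for which $L_1,\dots,L_k$ are independent.

Near $p_j$, choose a coordinate $t$ vanishing at $p_j$ and a frame $e_1,\dots,e_k$ of $N$ such that $e_1,\dots,e_i$ span $N_i$ for each $i$. Let $N'\subset N$ be the subsheaf that equals $N$ away from $p_1,\dots,p_k$ and is generated near $p_j$ by
\[
t^{1+d_j}e_j\qquad\text{and}\qquad te_i\quad(i\neq j).
\]
The filtration $N'\cap N_j$ has successive quotients $L_j$. Since $H^1(E,L_i\otimes L_j^{-1})=0$ for $i\neq j$, it splits, and
\[
N'\cong L_1\oplus\dots\oplus L_k.
\]

Blow up each $p_j$. Then apply Lemma~\ref{lem:elementary}(2) $d_j$ times over $p_j$, taking for $F$ the most recent exceptional divisor, so as to multiply the $j$-th generator by $t$ each time. We obtain a projective manifold $M$ and a birational morphism $M\to X_0$ that is an isomorphism over $X_0\setminus\{p_1,\dots,p_k\}$. The strict transform $E'$ of $E$ has normal bundle $N'$.

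The manifold $M$ is rationally connected, hence simply connected. Applying Theorem~\ref{thm:surgery} to $E'\subset M$ gives a simply connected compact complex manifold $X$ with $a(X)=0$. It contains $M\setminus E'$, and hence $X_0\setminus E$, as a dense open subset.
\end{proof}

\section{Prescribing the normal bundle and the algebraic dimension}\label{s5}

We shall deduce Theorems~\ref{thm:1} and~\ref{thm:2} from a single statement about projective bundles, in which the base may be a point. The elliptic curves will be plane cubics in the fibres.

\begin{theorem}\label{thm:bundle}
Let $B$ be a projective manifold of dimension $n\geq0$, and let $N$ be a vector bundle of rank $r\geq2$ on $B$, with $n+r\geq3$. Let $P\to B$ be the $\PP^r$-bundle obtained by adding a hyperplane at infinity to each fibre of $N$. For every $\ell$ with $n\leq\ell\leq n+r$, there are
\begin{enumerate}
\item a Zariski closed subset $\Sigma\subset P$ of dimension at most $\max(n,1)$, disjoint from the zero section, and
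\item a compact complex manifold $X$ with $a(X)=\ell$ that contains $P\setminus\Sigma$ as a dense open subset.
\end{enumerate}
If $n=0$, then $\Sigma$ is a disjoint union of $r-\ell$ smooth plane cubics.
\end{theorem}

\begin{proof}
Put $s=n+r-\ell$. If $s=0$, take $X=P$ and $\Sigma=\emptyset$. We now assume $1\leq s\leq r$.

\setcounter{step}{0}
\begin{step}
Choose $s$ families of plane cubics.
\end{step}

Trivialize $N$ over a nonempty affine open subset $U\subset B$, with fibre coordinates $z_1,\dots,z_r$. Define
\[
F_1=z_1^3+2z_2^3,\qquad F_i=z_1^3+z_i^3\quad(2\leq i\leq s).
\]
To treat these together, write $F_i=z_1^3+a_iz_{i'}^3$, where $i'=\max(i,2)$ and $a_i\in\{1,2\}$. For a given $i$, let $l$ range over $\{1,\dots,r\}\setminus\{1,i'\}$. Consider the maps
\[
\psi_i\colon U\times\CC^r\to U\times\CC\times\CC^{r-2},\qquad
\psi_i(u,z)=\bigl(u,F_i(z),(z_l)_l\bigr).
\]
A fibre of $\psi_i$ on which $F_i\neq0$ has as its closure a smooth plane cubic, disjoint from the zero section. This cubic meets the hyperplane at infinity in the three points of
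\[
\Gamma_i=\{F_i=0,\ z_l=0\text{ for all }l\}\subset\PP^{r-1}.
\]
The sets $\Gamma_1,\dots,\Gamma_s$ are pairwise disjoint.

We can choose one such cubic $C_i$ for each $i$ so that $C_1,\dots,C_s$ are pairwise disjoint. If $n\geq1$, we place them over distinct points of $U$. If $n=0$, then $r\geq3$ and we choose them one at a time. The affine parts of the earlier cubics have image of dimension at most $1$ under $\psi_i$, so a general fibre avoids them. There are no intersections at infinity because the $\Gamma_i$ are disjoint.

Let $\Sigma_\infty$ be the closure of $U\times\bigcup_i\Gamma_i$ in $P$, and put $\Sigma=\Sigma_\infty\cup C_1\cup\dots\cup C_s$. This set satisfies (1) and the last assertion of the theorem.

\begin{step}
Separate the cubics of each family at infinity.
\end{step}

Fix $i$. On the standard affine chart of $\PP^r$ containing $\Gamma_i$ where $z_1\neq0$, use the coordinates
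\[
t=1/z_1,\qquad v=z_{i'}/z_1,\qquad y_l=z_l/z_1.
\]
Let $\mathfrak a_i$ be the ideal generated by $1+a_iv^3$, by $t^3$, and by all $t^2y_l$ and $y_l^3$. Its zero set is $U\times\Gamma_i$, so we may regard it as an ideal sheaf on $U\times\PP^r$. In the blowup of $\mathfrak a_i$, consider the chart where $t^3$ generates $\mathfrak a_i$. It is obtained by adjoining the functions
\[
c=(1+a_iv^3)/t^3=F_i\qquad\text{and}\qquad z_l=y_l/t.
\]
Hence it is the smooth variety
\[
W_i=\{(u,t,v,c,(z_l)_l)\mid 1+a_iv^3=ct^3\}.
\]
Its points with $t=0$ lie over $U\times\Gamma_i$, and its other points lie in $U\times\CC^r$.

Extend $\mathfrak a_1\cdots\mathfrak a_s$ to an ideal sheaf on $P$ with zero set $\Sigma_\infty$. Blow it up, and resolve the singularities without changing the smooth locus \cite{Hir}. We obtain a projective manifold $M$ and a birational morphism $M\to P$ that is an isomorphism over $P\setminus\Sigma_\infty$. Each $W_i$ is an open subset of $M$.

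Let $\Delta_i$ be a small coordinate polydisc in the target of $\psi_i$, centred at the point corresponding to $C_i$. Choose a branch of $c^{1/3}$ on it, and put
\[
E_i=\{\zeta_1^3+a_i\zeta_2^3=\zeta_0^3\}\subset\PP^2.
\]
We define a map $E_i\times\Delta_i\to M$ by keeping $(u,c,(z_l)_l)$ and setting
\begin{align*}
z_1&=c^{1/3}\zeta_1/\zeta_0,& z_{i'}&=c^{1/3}\zeta_2/\zeta_0&&\text{in }U\times\CC^r,\text{ if }\zeta_0\neq0,\\
t&=c^{-1/3}\zeta_0/\zeta_1,& v&=\zeta_2/\zeta_1&&\text{in }W_i,\text{ if }\zeta_1\neq0.
\end{align*}
The two cases cover $E_i$, and the formulas agree where both apply. The map is holomorphic and injective between manifolds of the same dimension, so it is an open embedding. The central fibre maps onto $C_i$ in $P$. As the $C_i$ are disjoint, we may shrink the $\Delta_i$ so that the open subsets $E_i\times\Delta_i\subset M$ are disjoint.

\begin{step}
Perform the surgeries and compute the function field.
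\end{step}

Let $X$ be the compact complex manifold of Proposition~\ref{prop:product}. It contains $P\setminus\Sigma$ as a dense open subset. The fibres of $\psi_i$ are tangent to the rational vector field
\[
\xi_i=a_iz_{i'}^2\,\frac{\partial}{\partial z_1}-z_1^2\,\frac{\partial}{\partial z_{i'}}.
\]
Since $\CC(M)=\CC(B)(z_1,\dots,z_r)$, Proposition~\ref{prop:product} gives
\[
\CC(X)=\{f\in\CC(B)(z_1,\dots,z_r)\mid\xi_1f=\dots=\xi_sf=0\}.
\]

Suppose that $s=1$. Then $\CC(X)$ contains $\CC(B)(F_1,z_3,\dots,z_r)$, which has transcendence degree $n+r-1$. The extension $\CC(M)/\CC(X)$ is not algebraic, because it has the nonzero derivation $\xi_1$. So $a(X)=n+r-1=\ell$.

Suppose that $s\geq2$. Then $\xi_1-\xi_2=z_2^2\,\partial/\partial z_1$. It follows that $\xi_1,\dots,\xi_s$ and $\partial/\partial z_1,\dots,\partial/\partial z_s$ have the same span over $\CC(M)$. Hence
\[
\CC(X)=\CC(B)(z_{s+1},\dots,z_r),
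\]
and $a(X)=n+r-s=\ell$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
For Theorem~\ref{thm:2}, apply Theorem~\ref{thm:bundle} with $B=Y$. The zero section lies in $P\setminus\Sigma$ and has normal bundle $N$.

For Theorem~\ref{thm:1}, take $B$ to be a point and $r=m$, so that $P=\PP^m$ and $\Sigma$ is a union of curves. Since $\dim Y+1<m$, a general projective transformation moves $\Sigma$ off $Y$.
\end{proof}

\section{Remarks on the hypotheses}

We end by explaining which hypotheses are needed and what remains open. The assumption that the codimension is at least two cannot be relaxed. This is classical, and we include the short argument.

\begin{proposition}
Let $X$ be a compact complex manifold of dimension $m\geq2$ containing a smooth hypersurface $Y$ with ample normal bundle $N$. Then $a(X)=m$.
\end{proposition}

\begin{proof}
For $d\gg0$ we have $H^1(Y,N^d)=0$, so the map
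\[
H^1\bigl(X,\OO_X((d-1)Y)\bigr)\to H^1\bigl(X,\OO_X(dY)\bigr)
\]
is surjective. These spaces are finite dimensional, so the map is bijective for $d\gg0$. Then $H^0(X,\OO_X(dY))\to H^0(Y,N^d)$ is surjective. Summing over $d$ shows that $h^0(X,\OO_X(dY))$ grows like $d^m$. Thus $\OO_X(Y)$ is big and $X$ is Moishezon.
\end{proof}

\begin{remark}
Some hypothesis on $X_0$ is needed for the construction in Theorem~\ref{thm:3}. By a theorem of Kobayashi and Ochiai \cite{KO}, a meromorphic map to a projective manifold $B$ of general type, of generic rank $\dim B$, extends meromorphically across any proper analytic subset of its source manifold. Suppose that $M$ dominates such a $B$, and that $X\setminus D\cong M\setminus E$ for proper analytic subsets $D$ and $E$. Then $a(X)\geq\dim B$. In particular, surgeries of our kind cannot take $\ell$ below $n$ in Theorem~\ref{thm:2} when $Y$ is of general type. When $Y$ is rationally connected, Theorem~\ref{thm:3} applied to $P$ gives $a(X)=0$ for every $N$ of rank at least two.
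\end{remark}

Each of our non-Moishezon examples contains a Hopf hypersurface disjoint from $Y$. The rational functions near $Y$ extend to the complement of these hypersurfaces, and those that are lost have essential singularities there. We do not know whether such a hypersurface is unavoidable.

\begin{question}
Let $X$ be a compact complex manifold, and let $Y\subsetneq X$ be a submanifold with ample normal bundle such that $2\dim Y\geq\dim X$. If no hypersurface of $X$ is disjoint from $Y$, is $X$ Moishezon?
\end{question}

\end{document}
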